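\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bfA}{\mathbf A}
\newcommand{\ephi}{\mathbf e_\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\textbf{Axisymmetric Uniqueness for the Geomagnetic\\ $Q$-Response without Layer Stripping}}
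\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geomagnetic induction sounding seeks the conductivity of a ball from the magnetic field outside it. Huang, Ren and Tang recently proved two uniqueness theorems for axisymmetric conductivities. The zero-frequency slopes of the zonal $Q$-response determine any such conductivity, and the zonal response at one nonzero frequency determines a concentric-shell model with known interfaces.

We give shorter, self-contained proofs of both theorems, starting from one scalar integral equation in the physical ball. The first theorem then follows from the Legendre recurrence. For the second, a contraction argument produces finite combinations of the physical fields that are close to a single solid harmonic, in relative terms, at every radius. These replace the five-dimensional reduction, the Dirichlet--Neumann maps, unique continuation, Runge approximation and the induction over shells.

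The argument also shows that the interfaces need not be known.
\end{abstract}

\section{Introduction}\label{sec:intro}
A time-varying external magnetic field drives currents in a conducting planet, and these currents produce a secondary field that can be observed from outside. The $Q$-response is the matrix that sends the Gauss coefficients of the first field to those of the second. Its inversion for radial conductivities is a classical subject \cite{Bailey,Weidelt}, and the full matrix is used in numerical imaging of the mantle \cite{Puthe}. Since no electric field is recorded, the data are poorer than in the usual inverse boundary value problem for Maxwell's equations. For related magnetic measurements, the support of a conductor can be identified \cite{ChenJiang}. Recovering the values of the conductivity is a different question.

Huang, Ren and Tang \cite{HRT} answered this question in two axisymmetric settings. They showed that the derivative of the zonal response at zero frequency determines every axisymmetric conductivity with positive upper and lower bounds \cite[Theorem~4.2]{HRT}. They also showed that a single nonzero frequency suffices if the conductivity is a continuous function of latitude in each of finitely many known concentric shells \cite[Theorem~4.5]{HRT}. Their proof of the second theorem lifts the problem to five dimensions and converts the response into a Dirichlet--Neumann map. It finds the outer shell from high-degree asymptotics, removes that shell by unique continuation and a Runge-type density theorem, and repeats. We know of no other proof of either result.

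Here both theorems are proved directly. The main point is that no shell has to be removed. We superpose the first $n$ incident modes so that the total field vanishes to order $n$ at the centre. It then agrees with a solid harmonic of degree $n$ up to a relative error $O(1/n)$ on \emph{every} concentric sphere. Inserted into an integral identity, such fields isolate the outermost shell in which two conductivities differ, however deep it lies. For the slope theorem, a two-line congruence replaces the triangular expansion of Gegenbauer products in \cite{HRT}. The only facts about special functions that these proofs need are the multipole expansion and elementary identities for Legendre functions.

Several ideas are borrowed. The moment formula for the slopes, the use of the Newtonian potential of the current, the identity of Alessandrini type \cite{Alessandrini}, and the idea of pairing high-degree harmonics through their limiting recurrence all appear in \cite{HRT}. We prove the versions that we use. Subtracting a Taylor polynomial from the Newtonian kernel is a standard device in the theory of unique continuation \cite{Sawyer,JerisonKenig}. Constructing special solutions with a modified Green's function is the method of Sylvester and Uhlmann \cite{SU}; for weights that are powers of the distance to a point, see \cite{KSU,NachmanStreet}. Completeness of products of harmonic functions goes back to Calder\'on \cite{Calderon}, and Vakulenko \cite{Vakulenko} obtained a version in which one factor is rotation invariant. Our last lemma combines the usual Weyl sequences of a Jacobi matrix with Korovkin's quadratic majorant.

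Section~\ref{sec:model} fixes the model and notation. Section~\ref{sec:scalar} derives the integral equation and the integral identity, and Section~\ref{sec:unique} proves the two theorems. Sections~\ref{sec:discussion} and~\ref{sec:outlook} compare the proofs and indicate what remains open. An appendix, not needed for the theorems, treats discontinuous angular profiles.

\section{The induction model and the zonal response}\label{sec:model}
\subsection{Forward problem and magnetic data}
The conductor is a ball $\B\subset\R^3$ centred at the origin, its exterior is insulating, and the permeability $\mu>0$ is a known constant. If the radius is $R$, the substitutions $x\to x/R$, $\bfE\to\bfE/R$, $\sigma\to R^2\sigma$ leave the response unchanged, so we take $R=1$. We use spherical coordinates $(r,\theta,\varphi)$ and put $\xi=\cos\theta$, $z=r\xi$, $\rho=r\sin\theta$. A conductivity is \emph{admissible} if it is real, measurable, independent of $\varphi$, and satisfies
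\begin{equation}\label{eq:bounds}
 0<\sigma_*\le\sigma\le\sigma^*<\infty\qquad\text{a.e. in }\B .
\end{equation}

Let $\omega$ be real, with time factor $e^{-i\omega t}$. Given a harmonic incident field $\bfH^{\rm inc}$, the magnetoquasistatic problem is to find $\bfE\in L^2(\B)^3$ and $\bfH\in\bfH^{\rm inc}+L^2(\R^3)^3$ with
\begin{equation}\label{eq:maxwell}
 \curl\bfE=i\omega\mu\bfH\ \text{ in }\B,\qquad
 \curl\bfH=\bfJ,\quad \divg\bfH=0\ \text{ in }\R^3,
\end{equation}
where $\bfJ$ is $\sigma\bfE$ extended by zero. The equations hold in distributions, and so include the continuity of $\bfH$ across $\partial\B$ and the vanishing of the normal current there.

Let $Y_{km}$ be the orthonormal spherical harmonics, with $Y_{k0}=\sqrt{(2k+1)/(4\pi)}\,P_k(\xi)$. For $\bfH^{\rm inc}=-\nabla(r^\ell Y_{\ell0})$, $\ell\ge1$, the response coefficients are defined by
\begin{equation}\label{eq:Qdef}
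 \bfH-\bfH^{\rm inc}=-\nabla\sum_{k\ge1}\sum_{|m|\le k}Q_{\sigma;km,\ell0}(\omega)\,r^{-k-1}Y_{km},\qquad r>1 .
\end{equation}
The \emph{zonal response} is the matrix $\mathcal Q^{00}_\sigma(\omega)=[Q_{\sigma;k0,\ell0}(\omega)]_{k,\ell\ge1}$. These are the model and the data of \cite{HRT}.

\subsection{Legendre functions and the Newtonian potential}
The normalized Legendre functions of order one,
\[
 y_k(\xi)=\sqrt{\frac{2k+1}{2k(k+1)}}\,\sqrt{1-\xi^2}\,P_k'(\xi),\qquad k\ge1,
\]
form an orthonormal basis of $L^2(-1,1)$, whose norm we denote by $\norm{\cdot}$. Put $y_0=0$ and $v_k=r^ky_k$. The identity $(2k+1)\xi P_k'=kP_{k+1}'+(k+1)P_{k-1}'$ becomes
\begin{equation}\label{eq:rec}
 \xi y_k=\gamma_ky_{k+1}+\gamma_{k-1}y_{k-1},\qquad
 \gamma_k=\sqrt{\frac{k(k+2)}{(2k+1)(2k+3)}}\longrightarrow\frac12 .
\end{equation}
With $\beta_k=\sqrt{k/(k+1)}$, Legendre's equation gives
\begin{equation}\label{eq:curls}
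 \curl(v_k\ephi)=\frac{\sqrt{2\pi}}{\beta_k}\nabla(r^kY_{k0}),\qquad
 \curl(r^{-k-1}y_k\ephi)=-\sqrt{2\pi}\,\beta_k\nabla(r^{-k-1}Y_{k0}).
\end{equation}

Let $\mathcal H$ be the space of axisymmetric functions in $L^2(\B)$. We expand $u\in\mathcal H$ as $\sum_k\widehat u_k(r)y_k(\xi)$ and use the \emph{bilinear} pairing
\[
 \pair uw=\int_0^1\!\!\int_{-1}^1 uw\,r^2\dd\xi\dd r=\frac1{2\pi}\int_\B uw\dd x .
\]
Let $\mathcal N\bfJ(x)=(4\pi)^{-1}\int_\B|x-x'|^{-1}\bfJ(x')\dd x'$. The Cartesian components of $y_k\ephi$ are spherical harmonics of degree $k$. The multipole expansion of $|x-x'|^{-1}$ therefore shows that $\mathcal N(u\ephi)=(Nu)\ephi$, where for all $r>0$
\begin{equation}\label{eq:N}
 \widehat{(Nu)}_k(r)=\int_0^1\frac{t}{2k+1}\min\{\lambda^{k+1},\lambda^{-k}\}\,\widehat u_k(t)\dd t,
 \qquad\lambda=\frac tr .
\end{equation}
Like $\mathcal N$, the operator $N$ is bounded on $L^2$ of the ball and has a real symmetric kernel.

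\section{A scalar integral equation for the zonal fields}\label{sec:scalar}
Throughout, $q=-i\omega\mu\sigma$, and $Nq$ denotes the operator $u\mapsto N(qu)$.

\subsection{Representation of the response}
\begin{proposition}[Integral equation and response]\label{prop:forward}
For admissible $\sigma$ and real $\omega$, the operator $I+Nq$ is invertible on $\mathcal H$. Define $u_\ell$ by
\begin{equation}\label{eq:LS}
 u_\ell+N(qu_\ell)=v_\ell .
\end{equation}
Then the problem defining \eqref{eq:Qdef} has exactly one solution, and
\begin{equation}\label{eq:Q}
 Q_{\sigma;k0,\ell0}(\omega)=\frac{\beta_k\beta_\ell}{2k+1}\pair{qu_\ell}{v_k}.
\end{equation}
\end{proposition}
\begin{proof}
We have $I+Nq=(\sigma^{-1}-i\omega\mu N)\sigma$. As $N$ is self-adjoint, the first factor has real part $\sigma^{-1}\ge1/\sigma^*$, and it is invertible by the Lax--Milgram theorem.

Set $\bfA=(v_\ell-N(qu_\ell))\ephi$ on $\R^3$. It is divergence-free, being azimuthal and axisymmetric, and it equals $u_\ell\ephi$ in $\B$. Since $v_\ell\ephi$ is harmonic, $\curl\curl\bfA=-\Delta\bfA=-\mathbf 1_\B\,q\bfA$. Hence $\bfH=\curl\bfA$ and $\bfE=i\omega\mu\bfA$ solve \eqref{eq:maxwell} with incident field $\curl(v_\ell\ephi)$. For $r>1$, formula \eqref{eq:N} reads
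\[
 \bfA=\Bigl(v_\ell-\sum_{k\ge1}\frac{\pair{qu_\ell}{v_k}}{2k+1}\,r^{-k-1}y_k\Bigr)\ephi .
\]
Take the curl using \eqref{eq:curls}, multiply by $-\beta_\ell/\sqrt{2\pi}$, and compare with \eqref{eq:Qdef}. This gives \eqref{eq:Q}.

For uniqueness, let $(\bfE,\bfH)$ solve \eqref{eq:maxwell} with $\bfH^{\rm inc}=0$. Then $\divg\bfJ=0$ in $\R^3$, and $\bfH=\curl\mathcal N\bfJ$, because both sides are $L^2$ fields with the same curl and divergence. So $\bfE-i\omega\mu\mathcal N\bfJ$ is curl-free in $\B$. It is thus the gradient of an $H^1$ function, and is orthogonal to $\bfJ$:
\[
 \int_\B\sigma|\bfE|^2\dd x=i\omega\mu\int_\B\mathcal N\bfJ\cdot\overline{\bfJ}\dd x .
\]
The right side is purely imaginary. Therefore $\bfE=0$ and $\bfH=0$.
\end{proof}

\subsection{An integral identity for two conductivities}
\begin{proposition}[Orthogonality of products]\label{prop:identity}
Let $\sigma_1,\sigma_2$ be admissible, with solutions $u^1_\ell,u^2_\ell$ of \eqref{eq:LS} at a frequency $\omega\ne0$. If $\mathcal Q^{00}_{\sigma_1}(\omega)=\mathcal Q^{00}_{\sigma_2}(\omega)$, then
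\begin{equation}\label{eq:orth}
 \pair{(\sigma_1-\sigma_2)u_\ell^1}{u_k^2}=0\qquad\text{for all }k,\ell\ge1 .
\end{equation}
\end{proposition}
\begin{proof}
Substitute $v_k=u_k^2+N(q_2u_k^2)$ and $v_\ell=u^1_\ell+N(q_1u^1_\ell)$ on the left below. The terms containing $N$ cancel by symmetry, leaving
\[
 \pair{q_1u^1_\ell}{v_k}-\pair{q_2u_k^2}{v_\ell}=\pair{(q_1-q_2)u^1_\ell}{u^2_k}.
\]
Applied to the pair $(\sigma_2,\sigma_2)$, this says that $\pair{q_2u_k^2}{v_\ell}=\pair{q_2u_\ell^2}{v_k}$. The left side therefore vanishes by \eqref{eq:Q} and the hypothesis.
\end{proof}

\section{Uniqueness for axisymmetric conductivities}\label{sec:unique}
The two theorems below are independent of each other. The first concerns products of the harmonics $v_k$. The second concerns products of the fields $u_k$, which we reduce asymptotically to products of the $v_k$.

\subsection{Recovery from zero-frequency slopes}\label{subsec:slopes}
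\begin{theorem}[Slope data; {\cite[Theorem~4.2]{HRT}}]\label{thm:slope}
Two admissible conductivities with
$\partial_\omega Q_{\sigma_1;k0,\ell0}(0)=\partial_\omega Q_{\sigma_2;k0,\ell0}(0)$
for every $k,\ell\ge1$ agree almost everywhere.
\end{theorem}

\begin{lemma}[Invariance of the product space]\label{lem:module}
The space $\mathcal S=\Span\{v_jv_k:j,k\ge1\}$ is closed under multiplication by $z$ and by $r^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, $zv_j=\gamma_jv_{j+1}+\gamma_{j-1}r^2v_{j-1}$. Hence, modulo $\mathcal S$ and for $j,k\ge1$,
\[
 zv_{j-1}v_{k+1}\equiv\gamma_k\,r^2v_{j-1}v_k,\qquad
 zv_jv_k\equiv\gamma_{j-1}\,r^2v_{j-1}v_k .
\]
Since $\gamma_k>0$, if $zv_{j-1}v_{k+1}$ belongs to $\mathcal S$, then so do $r^2v_{j-1}v_k$ and $zv_jv_k$. Induction on $j$, starting from $v_0=0$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The function $\omega\mapsto u_\ell=(I-i\omega\mu N\sigma)^{-1}v_\ell$ is real-analytic on $\R$ and equals $v_\ell$ at $\omega=0$. By \eqref{eq:Q},
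\[
 \partial_\omega Q_{\sigma;k0,\ell0}(0)=-i\mu\,\frac{\beta_k\beta_\ell}{2k+1}\pair{\sigma}{v_kv_\ell}.
\]
So $h=\sigma_1-\sigma_2$ annihilates $\mathcal S$. As $v_1^2=\frac34\rho^2$, Lemma~\ref{lem:module} shows that $\pair{h\rho^2}{P(z,r^2)}=0$ for every polynomial $P$. By the Stone--Weierstrass theorem, these polynomials are dense in the continuous axisymmetric functions on $\overline\B$. Hence $h=0$ almost everywhere.
\end{proof}

\begin{corollary}[An interval of frequencies]
The values of $\mathcal Q^{00}_\sigma$ on a nonempty open interval of real frequencies determine an admissible $\sigma$.
\end{corollary}
\begin{proof}
Each entry is real-analytic on $\R$, so these values determine its slope at zero.
\end{proof}

\subsection{Recovery of shell models at one frequency}\label{subsec:shell}
Call an admissible $\sigma$ a \emph{shell model} if there are radii $0=r_0<\dots<r_J=1$ and profiles $p_j\in C([-1,1])$ such that $\sigma=p_j(\xi)$ for $r_{j-1}<r<r_j$.

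\begin{theorem}[Single-frequency data]\label{thm:shell}
Let $\sigma_1,\sigma_2$ be shell models, possibly with different interfaces and different numbers of shells. If $\mathcal Q^{00}_{\sigma_1}(\omega)=\mathcal Q^{00}_{\sigma_2}(\omega)$ for one real $\omega\ne0$, then $\sigma_1=\sigma_2$ almost everywhere.
\end{theorem}

The case of common interfaces is \cite[Theorem~4.5]{HRT}.

\paragraph{Plan of the proof.}
Lemma~\ref{lem:special} allows us to replace the fields in \eqref{eq:orth} by solid harmonics of high degree, with a small relative error. The factor $r^{j+k}$ then selects the outermost shell in which the two models differ. Lemma~\ref{lem:packet} shows that the difference must vanish there too.

\paragraph{Fields that vanish to high order at the centre.}
The field $u_n$ itself is unsuitable, because lateral variations scatter it into low degrees, which can dominate $r^n$ at depth. We cancel these components by adding incident modes of degree below $n$.

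\begin{lemma}[High-degree fields]\label{lem:special}
Let $\sigma$ be admissible. For each positive integer $n\ge6\norm q_\infty$ there is $U_n\in\Span\{u_1,\dots,u_n\}$ such that
\begin{equation}\label{eq:special}
 \norm{r^{-n}U_n(r,\cdot)-y_n}\le\frac{6\norm q_\infty}{n}\qquad\text{for a.e. }r\in(0,1).
\end{equation}
\end{lemma}
\begin{proof}
Let $X_n\subset\mathcal H$ be the Banach space with norm
$\norm u_{X_n}=\operatorname*{ess\,sup}_{0<r<1}r^{-n}\norm{u(r,\cdot)}$.
For $u\in X_n$, remove from $Nu$ its Taylor terms of degree less than $n$:
\begin{equation}\label{eq:Nn}
 N_nu=Nu-\sum_{1\le k<n}\frac{v_k}{2k+1}\int_0^1t^{1-k}\,\widehat u_k(t)\dd t .
\end{equation}
The integrals converge because $|\widehat u_k(t)|\le t^n\norm u_{X_n}$. By \eqref{eq:N}, with $\lambda=t/r$, the operator $N_n$ acts on the $k$th coefficient with the kernel
\[
 g_k(r,t)=\frac t{2k+1}\times
 \begin{cases}
 \min\{\lambda^{k+1},\lambda^{-k}\},&k\ge n,\\[2pt]
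 (\lambda^{k+1}-\lambda^{-k})\,\mathbf 1_{\{\lambda<1\}},&k<n.
 \end{cases}
\]
For $k\ge n$ the minimum is at most $\lambda^{-n}$, so $\lambda^n|g_k|\le1/n$. For $k<n$ we have $\lambda^n|g_k|\le\mathbf 1_{\{\lambda<1\}}\lambda^{n-k}/(2k+1)$. This is at most $1/n$ when $k\ge n/2$, and at most $\mathbf 1_{\{\lambda<1\}}\lambda^{n/2}$ when $k<n/2$. Parseval's identity and Minkowski's inequality now give
\[
 r^{-n}\norm{N_nu(r,\cdot)}
 \le\norm u_{X_n}\int_0^1\sup_k\lambda^n|g_k|\dd t
 \le\norm u_{X_n}\Bigl(\frac1n+\int_0^r(t/r)^{n/2}\dd t\Bigr)
 \le\frac3n\norm u_{X_n}.
\]
Thus $N_nq$ has norm at most $3\norm q_\infty/n\le\frac12$ on $X_n$. Since $\norm{v_n}_{X_n}=1$, the equation
\[
 U_n=v_n-N_n(qU_n)
\]
has a solution with $\norm{U_n}_{X_n}\le2$, and \eqref{eq:special} follows. Finally, by \eqref{eq:Nn},
\[
 (I+Nq)U_n=v_n+(N-N_n)(qU_n)\in\Span\{v_1,\dots,v_n\}.
\]
Applying $(I+Nq)^{-1}$ shows that $U_n\in\Span\{u_1,\dots,u_n\}$.
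\end{proof}

\paragraph{Localization in latitude.}
A block of consecutive high degrees, added with suitable phases, concentrates at any chosen latitude.

\begin{lemma}[Vanishing of an angular profile]\label{lem:packet}
If $p\in C([-1,1])$ and $\int_{-1}^1p\,y_jy_k\dd\xi\to0$ as $\min\{j,k\}\to\infty$, then $p=0$.
\end{lemma}
\begin{proof}
Fix $\xi_0=\cos\alpha\in[-1,1]$ and an integer $D\ge2$, and consider the unit vectors
\[
 f_n=D^{-1/2}\sum_{j=n+1}^{n+D}e^{ij\alpha}y_j .
\]
By hypothesis, $\int p|f_n|^2\dd\xi\to0$ as $n\to\infty$. Expand $(\xi-\xi_0)f_n$ by \eqref{eq:rec}. If the $\gamma_j$ are replaced by their limit $\frac12$, all coefficients cancel except those of $y_n,y_{n+1},y_{n+D},y_{n+D+1}$, which have modulus $\frac12D^{-1/2}$. Hence $\norm{(\xi-\xi_0)f_n}^2\to1/D$.

Given $\varepsilon>0$, continuity provides $C_\varepsilon$ with $|p(\xi)-p(\xi_0)|\le\varepsilon+C_\varepsilon(\xi-\xi_0)^2$ on $[-1,1]$. Integrating against $|f_n|^2$ and letting $n\to\infty$ yields $|p(\xi_0)|\le\varepsilon+C_\varepsilon/D$. Now let $D\to\infty$, and then $\varepsilon\to0$.
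\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Suppose that $h=\sigma_1-\sigma_2$ is not zero. In the common refinement of the two partitions, let $b<r<a$ be the outermost shell on which $h$ does not vanish identically. Then $h=p(\xi)$ on this shell, with $p$ continuous and nonzero, and $h=0$ for $r>a$.

For large $j,k$, let $U^1_j$ and $U^2_k$ be the fields of Lemma~\ref{lem:special} for $\sigma_1$ and $\sigma_2$. They are finite combinations of the physical fields, so \eqref{eq:orth} gives $\pair{hU^1_j}{U^2_k}=0$. Write $\kappa=j+k+3$. By \eqref{eq:special} and the Cauchy--Schwarz inequality in $\xi$,
\[
 |\pair h{v_jv_k}|=|\pair h{v_jv_k-U^1_jU^2_k}|
 \le C\Bigl(\frac1j+\frac1k\Bigr)\int_0^ar^{\kappa-1}\dd r
 =C\Bigl(\frac1j+\frac1k\Bigr)\frac{a^\kappa}\kappa ,
\]
with $C$ independent of $j$ and $k$. On the other hand, $h=p$ for $b<r<a$, so
\[
 \Bigl|\pair h{v_jv_k}-\frac{a^\kappa}\kappa\int_{-1}^1p\,y_jy_k\dd\xi\Bigr|
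 \le\bigl(\norm h_\infty+\norm p_\infty\bigr)\frac{b^\kappa}\kappa .
\]
Dividing both estimates by $a^\kappa/\kappa$, we obtain
\begin{equation}\label{eq:final}
 \int_{-1}^1p\,y_jy_k\dd\xi=O\Bigl(\frac1j+\frac1k+(b/a)^{j+k}\Bigr).
\end{equation}
Lemma~\ref{lem:packet} forces $p=0$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}
The larger saving is in the single-frequency theorem. The asymptotic estimate in \cite{HRT} compares a solution with a solid harmonic in the unweighted $L^2$ norm of the ball. Its error is too large to detect a buried shell, whose contribution is exponentially small in the degree. The boundary data must therefore be moved inward first, which is the role of unique continuation and Runge approximation in that proof. The error in \eqref{eq:special} carries the same factor $r^n$ as the main term, so the data can stay on the outer sphere. This is also why the interfaces need not be known. Because \eqref{eq:Q} expresses the data as a volume integral, no boundary operator or trace isomorphism is needed either.

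For the slope theorem the saving is more modest, and the route through moments is that of \cite{HRT}. Working with azimuthal fields from the outset avoids the projection onto divergence-free currents. Lemma~\ref{lem:module} avoids the orthogonality calculation and the dimension count.

The proof of Theorem~\ref{thm:shell} uses exact data, since a shell with outer radius $a<1$ is detected through terms of size $a^{j+k}$. We make no claim about stability. In particular, the finite-dimensional Lipschitz estimate \cite[Corollary~4.9]{HRT} is not reproved here.

\section{Outlook}\label{sec:outlook}
Proposition~\ref{prop:identity} and Lemma~\ref{lem:special} hold for every admissible conductivity. The shell structure enters only in the final step, where the difference of two models must have a definite angular profile just inside the outermost sphere that meets its support. An arbitrary bounded difference need not have one. Single-frequency uniqueness for all axisymmetric conductivities, asked in \cite{HRT}, is therefore not settled by this argument. Without axisymmetry, the electric field in general acquires a gradient term that depends on the conductivity, and the scalar equation \eqref{eq:LS} is no longer available.

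\appendix
\section{Discontinuous angular profiles}
Theorem~\ref{thm:shell} remains true for profiles $p_j\in L^\infty(-1,1)$, at the cost of one classical asymptotic formula. The derivation of \eqref{eq:final} did not use continuity, so only Lemma~\ref{lem:packet} has to be extended.

Put $\eta_n(\theta)=\sqrt{\sin\theta}\,y_n(\cos\theta)$, a unit vector in $L^2(0,\pi)$. Darboux's formula \cite[Theorem~8.21.8]{Szego}, applied to $P_n'=\frac{n+1}2P^{(1,1)}_{n-1}$, states that
\[
 \eta_n(\theta)-\sqrt{2/\pi}\,\cos\bigl((n+\tfrac12)\theta-\tfrac{3\pi}4\bigr)\longrightarrow0
\]
uniformly on $[\delta,\pi-\delta]$ for each $\delta\in(0,\pi/2)$. The squared norm of $\eta_n$ on that interval thus tends to $1-2\delta/\pi$, and on its complement to $2\delta/\pi$. Since $\delta$ is arbitrary, the convergence also holds in $L^2(0,\pi)$. For bounded $p$ and each fixed integer $d\ge0$, the Riemann--Lebesgue lemma now gives
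\[
 \lim_{n\to\infty}\int_{-1}^1p\,y_ny_{n+d}\dd\xi=\frac1\pi\int_0^\pi p(\cos\theta)\cos(d\theta)\dd\theta ,
\]
a limit obtained for continuous $p$ in \cite[Lemma~4.7]{HRT}. By \eqref{eq:final}, all these cosine coefficients vanish, so $p=0$ almost everywhere.

\end{document}
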